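\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the distance exponent theorem\\ for Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma\in(0,2)$ and let $\G^\ep$ be the $\gamma$-Liouville quantum gravity structure graph, or mated-CRT map, with cells of mass $\ep$. Gwynne, Holden, and Sun proved that its restriction to a unit time interval has expected diameter $\ep^{-\chi+o(1)}$ for some exponent $\chi>0$. They also obtained explicit bounds for $\chi$, upper and lower probability estimates for distances, and bounds for the volume of a graph-distance ball.

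We give short proofs of all of these statements. The existence of $\chi$ follows from the binomial theorem and H\"older's inequality, applied at a scale where a normalized moment of the diameter sets a record. This needs no conditioning, stopping time, concentration inequality, or subadditivity lemma. The volume bounds follow from the convergence of two random series and the stationarity of the graph.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context: a distance exponent for Liouville quantum gravity}

Liouville quantum gravity (LQG) with parameter $\gamma\in(0,2)$ is a random geometry whose area measure is formally $e^{\gamma h}\,dz$, with $h$ a Gaussian free field. One way to study its distances is to cut the surface into cells of equal area and count the cells that a path must cross. Gwynne, Holden, and Sun~\cite{GHS} did this with cells traced by a space-filling SLE curve, and showed that the resulting distances have a growth exponent. The purpose of this article is to reprove their three main theorems, at full strength, by simpler arguments.

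\subsection{The LQG structure graph}\label{sec-graph}

Let $Z=(L,R)$ be a two-sided planar Brownian motion whose coordinates have equal variances and correlation $-\cos(\pi\gamma^2/4)$. The \emph{structure graph} $\G^\ep$ has vertex set $\ep\Z$. Vertices $x<y$ are adjacent when, for $f=L$ or $f=R$,
\begin{equation}\label{adj}
\Big(\min_{[x-\ep,x]}f\Big)\vee\Big(\min_{[y-\ep,y]}f\Big)\le \min_{[x,y-\ep]}f .
\end{equation}
By continuity, \eqref{adj} is equivalent to
\begin{equation}\label{chord}
f(s)=f(t)=\min_{[s,t]}f\quad\text{for some } s\in[x-\ep,x],\ t\in[y-\ep,y].
\end{equation}
Consecutive vertices are always adjacent. The law of $\G^\ep$ is invariant under shifts by $\ep\Z$. After the vertex labels are divided by $\ep$, it does not depend on $\ep$.

The graph has a second description, which we need only in Section~\ref{sec-ball}. Let $\mu$ be the area measure of a $\gamma$-quantum cone $(\mathbb C,h,0,\infty)$ in the circle average embedding. Let $\eta$ be an independent whole-plane space-filling SLE$_{16/\gamma^2}$ from $\infty$ to $\infty$, parametrized so that $\eta(0)=0$ and $\mu(\eta([a,b]))=b-a$. The \emph{cell} of $x\in\ep\Z$ is $\eta([x-\ep,x])$. By the mating-of-trees theorem~\cite{DMS,GHMS}, $(h,\eta)$ and $Z$ can be coupled so that a.s.\ two vertices are adjacent exactly when the intersection of their cells contains a connected set with more than one point. This is the setting of~\cite{GHS}.

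\subsection{Basic notations}

We write $\G^\ep|_A$ for the subgraph induced on $A\cap\ep\Z$. Graph distances and closed graph balls in a graph $G$ are denoted by $\dist(x,y;G)$ and $\mathcal B_n(x;G)$. The open Euclidean disk is $B_r(z)$, with $B_r=B_r(0)$ and $\DD=B_1$. The $L^p$ norm of a random variable is $\|\cdot\|_p$.

Constants $c,C>0$ and $o(1)$ terms may depend on $\gamma$ and on parameters that have been fixed. An event holds with \emph{polynomially high probability} if it fails with probability $O(\ep^c)$ as $\ep\to0$, for some $c>0$.

\subsection{Main results}

The following are Theorems 1.10, 1.12, and 1.15 of~\cite{GHS}. Fix $\gamma\in(0,2)$ and put
\[
d_-=\frac{2\gamma^2}{4+\gamma^2-\sqrt{16+\gamma^4}},\qquad d_+=2+\frac{\gamma^2}{2}+\sqrt2\gamma .
\]

\begin{thm}\label{thm-ball}
For every $u>0$ there is $c=c(u,\gamma)>0$ such that, as $n\to\infty$,
\[
\PP\big[n^{d_--u}\le\#\mathcal B_n(0;\G^1)\le n^{d_++u}\big]\ge1-O(n^{-c}).
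\]
\end{thm}

The central result is the existence of the distance exponent.

\begin{thm}\label{thm-chi}
The limit
\[
\chi=\lim_{\ep\to0}\frac{\log\E[\diam(\G^\ep|_{(0,1]})]}{\log\ep^{-1}}
\]
exists and satisfies $\frac1{d_+}\vee\big(1-\frac2{\gamma^2}\big)\le\chi\le\frac12$.
\end{thm}

The same exponent controls the upper tail of the diameter and the distance between prescribed vertices.

\begin{thm}\label{thm-dist}
For every $u>0$, as $\ep\to0$,
\begin{equation}\label{main-upper}
\PP\big[\diam(\G^\ep|_{(0,1]})>\ep^{-\chi-u}\big]=O\big(e^{-\frac14u^2(\log\ep^{-1})^2}\big).
\end{equation}
If $0\le s<t\le1$ and $x_s^\ep,x_t^\ep$ are the vertices of $\G^\ep|_{(0,1]}$ nearest to $s,t$, then
\begin{equation}\label{main-lower}
\PP\big[\dist(x_s^\ep,x_t^\ep;\G^\ep|_{(0,1]})\ge\ep^{-\chi+u}\big]\ge\ep^{o(1)} .
\end{equation}
\end{thm}

\subsection{Related works}

\subsubsection{Existence of the exponent}

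The proof in~\cite[Sections 4--6]{GHS} estimates the diameter of a cell conditioned on its four boundary lengths. It then applies Azuma's inequality to a subdivision martingale, invokes a restricted form of Fekete's lemma, and passes from dyadic to general $\ep$.

The closest earlier work is that of B\"aumler and Hutchcroft~\cite{BH}, who found a much softer proof of existence for a class of self-similar graphs which includes $\G^\ep$. Shiraishi~\cite{Shi} independently gave a related argument for the trace of three-dimensional Brownian motion. In~\cite{BH} one replaces the diameter by a running maximum of end-to-end distances, and proves a tail estimate for this maximum from its ``new better than used'' property. One obtains an exponent for the maximum and then transfers it to the diameter. This gives an exponential upper tail, which is better than~\eqref{main-upper}. The general theorem does not give the explicit bounds in Theorems~\ref{thm-ball} and~\ref{thm-chi}, or~\eqref{main-lower} at interior points.

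Our proof of existence uses the same three properties as~\cite{BH}: independence, stationarity, and scaling. It works with the diameter itself, so the auxiliary maximum, its tail estimate, and the transfer back to the diameter all drop out. The point is that the first and $p$th moments need only be comparable along \emph{some} sequence of scales, and at record scales this comparison is automatic. Such scales are a simple form of the P\'olya peaks of function theory. The moment inequality we use there is a two-term relative of Rosenthal's inequality~\cite{Ros}.

\subsubsection{Explicit bounds}

Ding and Gwynne~\cite{DG}, building on~\cite{DZZ}, proved the deeper fact that ball volumes have an exact exponent. For bounds on that exponent see~\cite{DG,GP,CC}. We use none of these results.

Our proof of Theorem~\ref{thm-ball} keeps two ideas from~\cite[Section 3]{GHS}: comparing cells with disks, and covering a circle together with one of its radii. The decomposition of cells by size is replaced by one application of H\"older's inequality, as in the arguments for Liouville first passage percolation in~\cite{GP,CC}. The KPZ theorem for cells is replaced by a sum of powers of disk masses, as in the easy half of the KPZ relation in~\cite{BS,RVkpz}. An observation about separating sets removes the need to compare embeddings centered at different vertices.

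The ideas behind Lemma~\ref{lem-records} and Step 1 of Proposition~\ref{prop-pair} come from~\cite{GHS}. A comparison like Lemma~\ref{lem-end} appears in~\cite[Section 2.3]{Shi}. All of these are proved in full below. The external results that we use are stated in Sections~\ref{sec-graph}, \ref{sec-background}, and~\ref{sec-bm}, and none of them concerns graph distances.

\subsection{Outline}

Section~\ref{sec-prelim} collects background and elementary inequalities. Section~\ref{sec-ball} proves Theorem~\ref{thm-ball}. Section~\ref{sec-exist} proves that $\chi$ exists and bounds the upper tail. It depends only on Section~\ref{sec-basic} and can be read first. Section~\ref{sec-general} treats prescribed vertices and completes the proofs of Theorems~\ref{thm-chi} and~\ref{thm-dist}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Background on LQG and SLE}\label{sec-background}

\paragraph{The measure.}
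In $\DD$, the field $h+\gamma\log|\cdot|$ has the law of a whole-plane free field with mean zero on $\partial\DD$~\cite[Section 4.3]{DMS}. Its covariance there is $-\log|z-w|$. Thus $\mu=|z|^{-\gamma^2}\nu$ on $\DD$, where $\nu$ is the Gaussian multiplicative chaos of this field. The measure $\nu$ has no atoms and charges every open set. Moreover $\E[\nu(\DD)^p]<\infty$ for all real $p\le1$, including negative $p$~\cite[Theorems 2.11 and 2.12]{RV}.

Rescaling by $r$ adds the constant $\log r^{-1}$ to the covariance. Hence, if $B_r(z)\subset\DD$, then as measures on $\DD$,
\begin{equation}\label{scaling}
\nu(z+r\,\cdot)\overset d=\Omega_r\,\nu,\qquad \mu(r\,\cdot)\overset d=r^{-\gamma^2}\Omega_r\,\mu,\qquad
\Omega_r=r^{2+\gamma^2/2}e^{\gamma\sqrt{\log r^{-1}}\,\mathcal N},
\end{equation}
where $\mathcal N$ is an independent standard Gaussian. For $p\le1$ this gives
\begin{equation}\label{moments}
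\E[\Omega_r^p]=r^{\psi(p)},\qquad \E[\nu(B_r(z))^p]=C_p\,r^{\psi(p)},\qquad
\psi(p)=\Big(2+\frac{\gamma^2}2\Big)p-\frac{\gamma^2}2p^2 .
\end{equation}

\paragraph{The curve.}
A \emph{segment} is a set $\eta([a,b])$ with $a<b$. Segments are \emph{non-overlapping} if their time intervals have disjoint interiors. By the parametrization, two such segments intersect in a $\mu$-null set, so they cannot contain a common disk. Since $\eta(t)\to\infty$ as $|t|\to\infty$, a bounded set meets only finitely many cells.

We use one estimate for SLE~\cite[Proposition 3.4 and Remark 3.9]{GHM}. Fix $\zeta\in(0,1)$. Outside an event whose probability decays faster than every power of $\delta_0$ as $\delta_0\to0$, the following holds for all $\delta\le\delta_0$: each segment in $\DD$ of diameter at least $\delta^{1/(1+\zeta)}$ contains a disk of radius $\delta$. Taking $\delta_0=4\ep^\zeta$, we get that with polynomially high probability,
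\begin{equation}\label{round}
\text{each segment $\sigma\subset\DD$ contains a disk of radius $\ep^\zeta(\diam\sigma)^{1+\zeta}$.}
\end{equation}

\paragraph{Plane topology.}
A connected open subset of $\mathbb C$ stays connected when finitely many totally disconnected compact sets are removed. Indeed, their union has topological dimension at most zero, and such a set cannot disconnect a surface~\cite[Chapters II and IV]{HW}.

\subsection{Basic properties of the structure graph}\label{sec-basic}

For an interval $I$ of integers, set
\[
D(I)=1+\diam(\G^1|_I),\qquad X(I)=1+\dist(\min I,\max I;\G^1|_I).
\]
These quantities count vertices rather than edges. Write $D_n=D([1,n])$ and $X_n=X([1,n])$, so that $1\le X_n\le D_n\le n$. The graph $\G^1|_I$ is determined by the increments of $Z$ on $[\min I-1,\max I]$. Hence disjoint intervals give independent graphs, whose laws depend only on their lengths.

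\begin{lem}\label{lem-basic}
Let $n,m\ge1$, and divide $[1,nm]$ into consecutive blocks $I_1,\dots,I_n$ of $m$ integers. There is a random variable $\widehat D$ with the law of $D_n$ such that
\begin{align}
D_{n+m}&\le D_n+D([n+1,n+m]),\label{add}\\
D_{nm}&\le\widehat D\,\max_iD(I_i),\label{mult}\\
D_{nm}&\le\sum_iX(I_i)+2\max_iD(I_i).\label{ends}
\end{align}
\end{lem}

\begin{proof}
For~\eqref{add}, join the two intervals by the edge $\{n,n+1\}$. For~\eqref{ends}, travel from one vertex to another by crossing each intermediate block from end to end. By~\eqref{chord}, contracting every block to a point produces $\G^m|_{(0,nm]}$, which has the law of $\G^1|_{[1,n]}$. Let $\widehat D$ be one plus its diameter. Any two blocks are joined by a chain of at most $\widehat D$ adjacent blocks. Any two vertices of $I_i$ are joined by a path with at most $D(I_i)$ vertices. This gives~\eqref{mult}.
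\end{proof}

\subsection{Brownian motion estimates}\label{sec-bm}

A linear map turns $Z$ into a standard Brownian motion and the quadrant into a wedge of angle $\theta=\pi\gamma^2/4$. From a fixed interior point, the probability of staying in this wedge until time $T$ is asymptotic to a positive multiple of $T^{-\pi/(2\theta)}$~\cite{Spi,BaSm}. By scaling,
\begin{equation}\label{cone}
\PP\Big[\min_{[0,T]}L\ge-\rho,\ \min_{[0,T]}R\ge-\rho\Big]\ge c\,(\rho^2/T)^{2/\gamma^2},\qquad 0<\rho\le\sqrt T .
\end{equation}
The same bound holds backward in time.

\begin{lem}\label{lem-records}
We have $c\,n^{1-2/\gamma^2}\le\E X_n\le4n^{1/2}$.
\end{lem}

\begin{proof}
Call $x\in[1,n]$ an \emph{$L$-record} if the a.s.\ unique minimum of $L$ on $[0,x]$ is attained after time $x-1$. By the arcsine law, this has probability $\frac2\pi\arcsin x^{-1/2}\le x^{-1/2}$. Successive $L$-records are adjacent by~\eqref{adj}. They form a path from $1$ to the vertex whose time interval contains the minimum of $L$ on $[0,n]$. Reversing time gives a path from $n$ to the same vertex. Thus $\E X_n\le2\sum_{x\le n}x^{-1/2}\le4n^{1/2}$.

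If $x$ is both an $L$-record and an $R$-record, then by~\eqref{adj} no edge of $\G^1|_{[1,n]}$ jumps over $x$. So every path from $1$ to $n$ visits $x$. For $x$ to be such a record, it suffices that both coordinates of $Z-Z_{x-1}$ are at least $-1$ on $[0,x-1]$ and less than $-1$ at time $x$. By~\eqref{cone} and independence, this has probability at least $c\,n^{-2/\gamma^2}$. Now sum over $x$.
\end{proof}

\section{Quantitative distance bounds}\label{sec-ball}

In this section we prove Theorem~\ref{thm-ball}. Each half rests on a series indexed by \emph{dyadic disks}. These are the disks $B=B_r(z)\subset\DD$ with $r=r_B\in\{1,\frac12,\frac14,\dots\}$ and $z\in r\Z^2$. Every disk in $\DD$ contains a dyadic disk with at least a quarter of its radius.

For small $p\in(0,1)$ we have $\lambda(p):=\psi(p)-\gamma^2p>0$, because $\gamma<2$. Split $\DD$ into dyadic annuli, and use~\eqref{scaling} and the subadditivity of $x\mapsto x^p$. For such $p$ we obtain
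\begin{equation}\label{total}
\E[\mu(\DD)^p]\le\sum_{j\ge0}2^{-j\lambda(p)}\,\E[\mu(\DD\setminus B_{1/2})^p]<\infty .
\end{equation}

\subsection{Upper bound for the cardinality of a ball}

We show that a small number of cells cannot span a macroscopic distance.

\begin{prop}\label{prop-span}
Fix $d>d_+$. With polynomially high probability, any $k\le\ep^{-1/d}$ non-overlapping segments, each of mass at most $\ep$ and each meeting $\overline B_{1/2}$, have diameters summing to less than $1/100$.
\end{prop}

\begin{proof}
Put $\tau=\sqrt2/\gamma$, so that $2-\psi(-\tau)=1+\tau d_+$. For a small $\zeta>0$, let $q=1+\tau d_++\zeta$ and
\[
Y=\sum_{B\text{ dyadic}}r_B^{\,q}\,\mu(B)^{-\tau}.
\]
There are $O(r^{-2})$ dyadic disks of radius $r$, and $\mu\ge\nu$. So~\eqref{moments} gives $\E Y\le C\sum_j2^{-j\zeta}<\infty$. We may therefore assume that $Y\le\ep^{-\zeta}$ and that~\eqref{round} holds.

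Suppose that $\sigma_1,\dots,\sigma_k$ violate the conclusion. After shortening them we may assume that each has diameter at most $1/100$, and hence lies in $\DD$. Each $\sigma_i$ contains a dyadic disk of radius at least $\frac14\ep^\zeta(\diam\sigma_i)^{1+\zeta}$. These disks are distinct and have mass at most $\ep$, so the $q$th powers of their radii sum to at most $\ep^\tau Y$. H\"older's inequality with exponent $\bar q=(1+\zeta)q$ gives
\[
\Big(\sum_i\diam\sigma_i\Big)^{\bar q}\le k^{\bar q-1}\sum_i(\diam\sigma_i)^{\bar q}
\le k^{\bar q-1}(4\ep^{-\zeta})^q\,\ep^\tau Y
\le4^q\,\ep^{\tau-(\bar q-1)/d-\zeta(q+1)} .
\]
As $\zeta\to0$, the last exponent tends to $\tau(1-d_+/d)>0$. Fixing $\zeta$ small enough, we get a contradiction for all small $\ep$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-ball}]
Take $d=d_++u/2$ and $\ep=(n+1)^{-d}$, and work on the event of Proposition~\ref{prop-span}. Consider a simple path from $0$ in $\G^\ep$ with at most $n+1$ vertices. Its first cell contains the origin, and consecutive cells intersect. By induction along the path, all its cells lie in $B_{1/100}$. Hence $\#\mathcal B_n(0;\G^\ep)\le\mu(\DD)(n+1)^d$. By~\eqref{total} and Markov's inequality, this is at most $n^{d_++u}$ with probability $1-O(n^{-c})$. The law of the graph does not depend on $\ep$, so the bound follows.
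\end{proof}

\subsection{Lower bound for the cardinality of a ball}

Let $K=[0,\frac12]\cup\partial B_{1/2}$, and let $\Gamma$ be the set of vertices of $\G^\ep$ whose cells meet $K$. We first show that $\Gamma$ is small and connected. Stationarity then provides a similar set for most vertices near $0$, and these sets are forced to intersect.

\begin{prop}\label{prop-cover}
The set $\Gamma$ is a.s.\ connected in $\G^\ep$. For each $d\in(0,d_-)$, we have $\#\Gamma\le\ep^{-1/d}$ with polynomially high probability.
\end{prop}

\begin{proof}
\noindent\textit{Step 1: connectedness.}
The cells of $\Gamma$ cover a connected open neighborhood $U$ of $K$. Suppose that $\Gamma$ splits into two nonempty classes with no edge between them. Let $H_1,H_2$ be the unions of their cells. Then $H_1\cap H_2$ is a finite union of totally disconnected compact sets, so $U\setminus(H_1\cap H_2)$ is connected. But $H_1$ and $H_2$ partition it into two relatively closed sets. Both are nonempty, since $H_i\cap U$ contains a segment while $\mu(H_1\cap H_2)=0$. This is a contradiction.
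\medskip

\noindent\textit{Step 2: a convergent series.}
The concave function $\psi$ satisfies $\psi(1)=2$, and $1/d_-<1$ is the smaller root of $\psi=1$. Fix $s$ with $1/d_-<s<1\wedge(1/d)$, so that $\psi(s)>1$. Fix $p\in(0,s)$ with $\lambda(p)>0$. We claim that for small $\zeta>0$,
\begin{equation}\label{W}
W=\sum_{B\text{ dyadic},\ B\cap K\ne\emptyset}r_B^{-2\zeta}\mu(B)^s\qquad\text{satisfies}\qquad\E[W^{p/s}]<\infty .
\end{equation}
Let $\mathcal A$ be the family of dyadic disks that meet $\mathbb R\cup\partial B_{1/2}$ and are not contained in $B_{1/2}$. Every disk in~\eqref{W} belongs to $2^{-j}\mathcal A$ for some $j\ge0$: apply $z\mapsto2z$ for as long as the disk stays in $\DD$. Thus $W\le\sum_jW_j$, where $W_j$ is the same sum taken over $2^{-j}\mathcal A$.

The family $\mathcal A$ has $O(r^{-1})$ disks of radius $r$. Those with $r>1/8$ contribute at most $C\mu(\DD)^s$ to $W_0$. The others avoid $B_{1/4}$, so $\mu\le C\nu$ on them. By~\eqref{moments} their contribution has mean at most $C\sum_i2^{-i(\psi(s)-1-2\zeta)}$, which is finite for small $\zeta$. With~\eqref{total}, this shows that $\E[W_0^{p/s}]<\infty$. By~\eqref{scaling},
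\[
\E[W_j^{p/s}]=2^{-j(\lambda(p)-2\zeta p/s)}\,\E[W_0^{p/s}].
\]
This is summable for small $\zeta$. Since $p/s<1$, the claim follows.
\medskip

\noindent\textit{Step 3: counting cells.}
With polynomially high probability, \eqref{round} holds, $W\le\ep^{-\zeta}$, and every cell of $\Gamma$ has diameter less than $1/100$. The last statement is the case $k=1$ of Proposition~\ref{prop-span}.

For a cell $H$ of $\Gamma$, choose a dyadic $r$ with $r/8<\diam H\le r/4$. Take $z\in r\Z^2$ nearest to some point of $H\cap K$, and assign $H$ to the dyadic disk $B=B_r(z)$. This disk contains $H$, so it meets $K$ and has $\mu(B)\ge\ep$. By~\eqref{round} and a comparison of Euclidean areas, at most $C(\ep r)^{-2\zeta}$ cells are assigned to $B$. Therefore
\[
\#\Gamma\le C\sum_{B\text{ dyadic},\ B\cap K\ne\emptyset}(\ep r_B)^{-2\zeta}\Big(\frac{\mu(B)}{\ep}\Big)^s=C\ep^{-s-2\zeta}W\le C\ep^{-s-3\zeta}.
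\]
It remains to take $\zeta$ small enough that $s+3\zeta<1/d$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-ball}]
Choose $d\in(0,d_-)$ and $\zeta\in(0,1)$ with $(1-\zeta)d>d_--u$. Say that $x,y\in\ep\Z$ are \emph{close} if $|x-y|\le\ep^\zeta/4$. Call $x$ \emph{good} if there is a connected set $\Gamma_x\ni x$ of at most $\ep^{-1/d}$ vertices such that no vertex close to $x$ lies in an infinite component of $\G^\ep\setminus\Gamma_x$.

The vertex $0$ is good with polynomially high probability, with $\Gamma_0=\Gamma$. Indeed, Proposition~\ref{prop-cover} gives the size and connectedness of $\Gamma$. The cells of the vertices close to $0$ form a segment through the origin of mass at most $\ep^\zeta$. By Proposition~\ref{prop-span} with $\ep^\zeta$ in place of $\ep$, this segment lies in $B_{1/2}$. A path which starts there and avoids $\Gamma$ is confined to the finitely many cells in $B_{1/2}$.

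Next, if $x$ and $y$ are good and close, then $\Gamma_x\cap\Gamma_y\ne\emptyset$. Suppose not. By symmetry, we may assume that the largest element $w$ of $\Gamma_x\cup\Gamma_y$ lies in $\Gamma_y$. Then $\Gamma_y\cup\{w+\ep,w+2\ep,\dots\}$ is an infinite connected set which contains $y$ and avoids $\Gamma_x$. This contradicts the choice of $\Gamma_x$. In particular, $\dist(x,y;\G^\ep)\le2\ep^{-1/d}$.

Goodness refers only to the labeled graph, so by stationarity all vertices are good with the same probability. By Markov's inequality, with polynomially high probability $0$ is good and so are at least half of the vertices close to it. The ball of radius $2\ep^{-1/d}$ about $0$ then has at least $\ep^{\zeta-1}/8$ vertices. Taking $\ep=(n/2)^{-d}$ finishes the proof.
\end{proof}

\section{Existence of an exponent via record scales}\label{sec-exist}

This section uses only~\eqref{add}, \eqref{mult}, and the independence and stationarity noted in Section~\ref{sec-basic}. Define
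\begin{equation}\label{chi-def}
\chi:=\sup_{p\ge1}\ \limsup_{n\to\infty}\frac{\log\|D_n\|_p}{\log n}\in[0,1].
\end{equation}
We prove two statements about this number.

\begin{prop}\label{prop-exist}
For each $p\ge1$, we have $\|D_n\|_p=n^{\chi+o(1)}$ as $n\to\infty$.
\end{prop}

\begin{prop}\label{prop-tail}
For each $u>0$ and all large $n$, we have $\PP[D_n>n^{\chi+u}]\le e^{-\frac14u^2(\log n)^2}$.
\end{prop}

\subsection{Two moment inequalities}

Given an integer $p\ge2$, write $a(n)=\E D_n$ and $b(n)=\|D_n\|_p$.

\begin{lem}\label{lem-moment}
For all $n,m\ge1$,
\begin{align}
b(n+m)^p&\le b(n)^p+b(m)^p+2^p\big(a(n)\,b(m)^{p-1}+a(m)\,b(n)^{p-1}\big),\label{binom}\\
a(nm)&\le n^{2/p}\,a(n)\,b(m).\label{holder}
\end{align}
\end{lem}

\begin{proof}
For $U,V\ge0$, the binomial theorem gives $(U+V)^p\le U^p+V^p+2^p(UV^{p-1}+VU^{p-1})$. Apply this to the two independent terms in~\eqref{add} and take expectations to get~\eqref{binom}.

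For~\eqref{holder}, apply H\"older's inequality to~\eqref{mult}. Bounding a maximum by a sum gives $\|\max_iD(I_i)\|_p\le n^{1/p}b(m)$. Since $1\le\widehat D\le n$, we also have $\|\widehat D\|_{p/(p-1)}\le n^{1/p}a(n)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-exist}}

By~\eqref{chi-def} and the monotonicity of $L^p$ norms, it suffices to prove that $a(n)\ge n^{\chi-o(1)}$. This is trivial if $\chi=0$. Otherwise fix $\beta\in(0,\chi)$. Take any integer $p\ge2$ so large that $b(N)/N^\beta$ is unbounded and $(2/3)^{\beta p}\le1/4$.

An unbounded sequence has infinitely many records. So there are arbitrarily large $N$ such that
\begin{equation}\label{record}
b(m)\le(m/N)^\beta\,b(N)\qquad\text{for all }m\le N.
\end{equation}
For such an $N$, write $N=N_1+N_2$ with $N_1,N_2\le2N/3$. By~\eqref{record}, $b(N_i)^p\le b(N)^p/4$. Substituting into~\eqref{binom} gives
\begin{equation}\label{reverse}
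b(N)\le2^{p+1}\big(a(N_1)+a(N_2)\big).
\end{equation}

Now fix any $n\ge1$, let $N\ge3n$, and put $m_i=\lfloor N_i/n\rfloor\le N/n$. Using~\eqref{add}, \eqref{holder}, and~\eqref{record} in turn,
\[
a(N_i)\le n+a(nm_i)\le n+n^{2/p}a(n)\,b(m_i)\le n+n^{2/p-\beta}a(n)\,b(N).
\]
Insert this into~\eqref{reverse}, divide by $b(N)\ge N^\beta$, and let $N\to\infty$ along the records. We obtain
\[
a(n)\ge2^{-p-2}\,n^{\beta-2/p}\qquad\text{for every }n\ge1 .
\]
Since $\beta-2/p$ can be taken arbitrarily close to $\chi$, the proof is complete.\qed

\subsection{Proof of Proposition~\ref{prop-tail}}

We iterate~\eqref{binom} with a value of $p$ that grows with $n$. Put $k=\lceil\log_2n\rceil$ and $p=\lceil uk/2\rceil$. Let $A=\max_{m\le2^k}a(m)$, which is $n^{\chi+o(1)}$ by Proposition~\ref{prop-exist}. Let $M_j=\max_{m\le2^j}b(m)$. For $j<k$, \eqref{binom} gives
\[
M_{j+1}^p\le2M_j^p+2^{p+1}AM_j^{p-1}\le2(M_j+2^pA)^p .
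\]
Since $M_0=1$, induction yields $b(n)\le M_k\le2^{k/p}(1+k2^pA)=n^{\chi+u/2+o(1)}$. By Markov's inequality,
\[
\PP[D_n>n^{\chi+u}]\le n^{-(u/2-o(1))p}\le\exp\Big(-\Big(\frac{u^2}{4\log2}-o(1)\Big)(\log n)^2\Big).
\]
This suffices because $\log2<1$.\qed

\section{General distance estimates}\label{sec-general}

It remains to pass from diameters to distances between prescribed vertices. We first note that
\begin{equation}\label{positive}
\chi\ge1/d_+>0 .
\end{equation}
Indeed, fix $d>d_+$. If $D_n\le n^{1/d}$, then the ball of radius $n^{1/d}$ about $1$ in $\G^1$ has at least $n$ vertices. By Theorem~\ref{thm-ball} and stationarity, the probability of this tends to zero. So $\E D_n\ge\frac12n^{1/d}$ for large $n$.

\subsection{Expected distance between fixed points}

\begin{prop}\label{prop-pair}
Fix $c_0>0$. For integers $1\le x<y\le N$ with $y-x\ge c_0N$, let $\Delta=\dist(x,y;\G^1|_{[1,N]})$. Then $\E\Delta=N^{\chi+o(1)}$ as $N\to\infty$, uniformly in $x$ and $y$.
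\end{prop}

We begin with the two endpoints.

\begin{lem}\label{lem-end}
We have $\E X_m=m^{\chi+o(1)}$.
\end{lem}

\begin{proof}
The upper bound holds because $X_m\le D_m$. Fix $\delta>0$ and $p>1/\chi$, and put $n=\lceil m^\delta\rceil$. By~\eqref{ends},
\[
\E D_{nm}\le n\,\E X_m+2n^{1/p}\|D_m\|_p .
\]
The left side is $m^{\chi+\delta\chi+o(1)}$. The last term is $m^{\chi+\delta/p+o(1)}$, which is of smaller order. Hence $\E X_m\ge m^{\chi-\delta+o(1)}$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-pair}]
Since $\Delta\le D_N$, only the lower bound needs proof. We force the vertices outside $[x,y]$ to attach only near its ends. Fix a small $\delta>0$, and put $n=\lceil N^{1-\delta}\rceil$ and $\rho=N^{1/2-\delta}$. Let $I$ and $J$ consist of the first $n$ and the last $n$ integers of $[x,y]$. They are disjoint for large $N$.
\medskip

\noindent\textit{Step 1: excluding shortcuts.}
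Define two events.
\begin{itemize}
\item $E$: each coordinate of $Z-Z_{x-1}$ goes below $-\rho$ during $[x-1,x-1+n]$, and each coordinate of $Z-Z_y$ goes below $-\rho$ during $[y-n,y]$.
\item $F$: both coordinates of $Z-Z_{x-1}$ are at least $-\rho$ on $[0,x-1]$, and both coordinates of $Z-Z_y$ are at least $-\rho$ on $[y,N]$.
\end{itemize}
The reflection principle gives $\PP[E^c]\le C\rho/\sqrt n\le CN^{-\delta/2}$. By~\eqref{cone}, $\PP[F]\ge cN^{-8\delta/\gamma^2}$. The event $F$ is independent of the increments of $Z$ on $[x-1,y]$, which determine $E$ and $\G^1|_{[x,y]}$.

On $E\cap F$, condition~\eqref{adj} shows that no edge of $\G^1|_{[1,N]}$ jumps over $I$ or over $J$. Take a geodesic from $x$ to $y$. Stop it at its first visit to $J$, and keep the part from its last preceding visit to $I$. This part joins $I$ to $J$ within $[x,y]$. Hence, on $E\cap F$,
\[
X([x,y])\le\Delta+D(I)+D(J).
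\]

\noindent\textit{Step 2: taking expectations.}
By independence and the Cauchy--Schwarz inequality,
\[
\E\Delta\ge\PP[F]\Big(\E X_{y-x+1}-\|D_{y-x+1}\|_2\,\PP[E^c]^{1/2}-2\,\E D_n\Big).
\]
The first term in parentheses is $N^{\chi+o(1)}$ by Lemma~\ref{lem-end}. By Proposition~\ref{prop-exist}, the other two are at most $N^{\chi-\delta/4+o(1)}$ and $N^{(1-\delta)\chi+o(1)}$. Both are negligible, since $\chi>0$. Thus $\E\Delta\ge N^{\chi-8\delta/\gamma^2+o(1)}$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Proof of Theorems~\ref{thm-chi} and~\ref{thm-dist}}

Put $N=\lfloor1/\ep\rfloor$. After relabeling, $\G^\ep|_{(0,1]}$ has the law of $\G^1|_{[1,N]}$. For $N\ge2$, the diameter of the latter lies between $D_N/2$ and $D_N$.

\begin{proof}[Proof of Theorem~\ref{thm-chi}]
By Proposition~\ref{prop-exist} with $p=1$, the limit exists and equals~\eqref{chi-def}. Lemmas~\ref{lem-records} and~\ref{lem-end} give $1-2/\gamma^2\le\chi\le1/2$. The remaining bound is~\eqref{positive}.
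\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dist}]
Proposition~\ref{prop-tail} gives~\eqref{main-upper}. For~\eqref{main-lower}, apply Proposition~\ref{prop-pair} with $x=x_s^\ep/\ep$ and $y=x_t^\ep/\ep$. For small $\ep$ we have $\frac12\E\Delta\ge\ep^{-\chi+u}$. Since $\Delta\le D_N$, the Paley--Zygmund inequality and Proposition~\ref{prop-exist} give
\[
\PP\big[\Delta\ge\tfrac12\E\Delta\big]\ge\frac{(\E\Delta)^2}{4\,\E[D_N^2]}=\ep^{o(1)} .\qedhere
\]
\end{proof}

\end{document}
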